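\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\rg}[1]{\langle #1\rangle}

\begin{document}
\title[Vojta's conjecture and binomial coefficients]{Vojta's conjecture and the Erd\H{o}s--Szekeres conjecture on binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vojta's conjecture, Binomial coefficients, Greatest prime factor}

\begin{abstract}
Erd\H{o}s and Szekeres conjectured in 1978 that $\binom ni$ and $\binom nj$ have a common prime factor $p\ge i$ whenever $1\le i<j\le n/2$. We deduce this for all sufficiently large $n$ from Vojta's conjecture for one rational surface.
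\end{abstract}
\maketitle

\section{Introduction}

For surfaces over $\Q$, the Main Conjecture of Vojta \cite[Conjecture 3.4.3]{vojta} reads as follows.

\begin{conj}\label{Vojta} {\bf Vojta's conjecture:}
Let $\mathcal X$ be a smooth projective surface over $\Q$ with canonical divisor $K$. Let $\mathcal D$ be a normal crossings divisor and $A$ an ample divisor on $\mathcal X$. Let $S$ be a finite set of places of $\Q$ and $\ep>0$. Then there is a proper Zariski closed subset $\mathcal Z$ of $\mathcal X$ such that
\begin{align}\label{vojineq}
\sum_{v\in S}\la_{\mathcal D, v}(\xi)+h_K(\xi)\le \ep h_A(\xi)+O(1) \ \ {\rm for} \ \xi\in \mathcal X(\Q)\setminus \mathcal Z.
\end{align}
\end{conj}

Here $\la_{\mathcal D,v}$ is a local height and $h_K, h_A$ are logarithmic Weil heights. A proof of Vojta's conjecture was announced by OpenAI \cite{openai} in December 2026. We have not checked that proof, so we keep Conjecture \ref{Vojta} as a hypothesis. It will be applied to a single pair $(\mathcal X, \mathcal D)$, in which $\mathcal X$ is the plane blown up at seven rational points.

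We write $P(m)$ for the greatest prime factor of an integer $m>1$, with $P(1)=1$. Throughout the paper $n, i, j$ are integers such that
\begin{align}\label{range}
1\le i<j\le \frac n2
\end{align}
and we put
\begin{align*}
G=G(n,i,j)=\gcd\left(\binom ni, \binom nj\right).
\end{align*}
The theorem of Sylvester and Schur gives a prime factor of $\binom ni$ exceeding $i$. Erd\H{o}s and Szekeres \cite{ersz} proposed an analogue for two coefficients in the same row.

\begin{conj}\label{ES} {\bf Erd\H{o}s, Szekeres:}
We have $P(G)\ge i$ for all $n,i,j$ satisfying \eqref{range}.
\end{conj}

This is Problem 699 in Bloom's list \cite{bloom}; see also Guy \cite[B31]{guy}. Equality can occur, as is shown by
\begin{align*}
G(16,2,6)&=2^3, & G(10,3,5)&=2^2\cdot 3,\\
G(28,3,14)&=2^2\cdot 3^2, & G(28,5,14)&=2^3\cdot 3^3\cdot 5.
\end{align*}
Our main result is

\begin{thm}\label{main}
Assume Conjecture \ref{Vojta}. Then there is an absolute constant $n_0$ such that Conjecture \ref{ES} holds for $n\ge n_0$. Further, for $n\ge n_0$ and $i\ge 3$, we have $P(G)>i$ except possibly when $i=3$ and $n=2j=3^m+1$ for some integer $m$.
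\end{thm}

Thus Conjecture \ref{ES} has at most finitely many counterexamples under Conjecture \ref{Vojta}. We do not compute $n_0$, and we do not exclude counterexamples with $n<n_0$.

Erd\H{o}s and Szekeres \cite{ersz} showed that $G\ge 2^i$, which settles their conjecture for $i\le 2$. Bergman \cite{berg} proved that $G$ tends to infinity with $n$ when $i\ge 2$. It was found in 2026, in work circulated in connection with \cite{bloom}, that there are only finitely many counterexamples with $i\ge 4$. We attribute this, from memory, to van Doorn and Rocca. As far as we know, finiteness has remained open for $i=3$, even conditionally. We prove it in Sections 3--5 in the following stronger form.

\begin{thm}\label{three}
Assume Conjecture \ref{Vojta}. Let $B\ge 3$. Then all but finitely many pairs $(n,j)$ with
\begin{align}\label{exc}
4\le j\le \frac n2 \ \ {\rm and} \ \ P(G(n,3,j))\le B
\end{align}
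satisfy $n=2j$ and $P(n-1)\le B$.
\end{thm}

The proof has two parts. First we show that the pairs \eqref{exc} lie on finitely many curves. Here we follow Silverman \cite{silv} in reading greatest common divisors as heights on a blow-up; see also Corvaja and Zannier \cite{coza} for divisibility problems treated as integral points on such surfaces. Conjecture \ref{Vojta} does not say what these curves are, and one of them might carry infinitely many counterexamples. In the second part we show that only the line $n=2j$ can contain infinitely many of the pairs. Siegel's theorem reduces this to a divisibility problem for polynomials of arbitrary degree. We solve it in Lemma \ref{poly} by means of trace identities, which are in the spirit of the classical relation of Reiss for plane curves.

For the remaining values of $i$, we prove in Section 6 the following unconditional statement.

\begin{thm}\label{four}
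Let $B\ge 3$. There are only finitely many triples $(n,i,j)$ satisfying \eqref{range} with $i\ge 4$ and $P(G)\le \max(i,B)$.
\end{thm}

This is a variant of the finiteness result quoted above. We include it to make the proof of Theorem \ref{main} self-contained, and we claim no novelty for it. Theorem \ref{main} is derived in Section 7.

\section{Notation and Preliminaries}

The letter $p$ always denotes a prime. For a positive integer $m$ and a real $B$, let $[m]_B$ be the largest divisor of $m$ composed of primes $\le B$, and let $\rg m_B=m/[m]_B$. We call a rational number \emph{$B$-integral} if its denominator has no prime factor exceeding $B$. We write $m \bmod q$ for the least non-negative residue. We shall use the following known results.

\begin{lemma}\label{known}
The following statements hold.
\begin{enumerate}
\item[$(i)$] For $1\le k\le n$, $\ord_p\binom nk$ is the number of $a\ge 1$ such that $k \bmod p^a>n \bmod p^a$. In particular, every prime power dividing $\binom nk$ is at most $n$.
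\item[$(ii)$] $(\frac nk)^k\le \binom nk\le (\frac{en}{k})^k$ for $1\le k\le n$.
\item[$(iii)$] $\pi(x)<\frac{1.26x}{\log x}$ for $x>1$.
\item[$(iv)$] Given $\delta>0$, the interval $((1-\delta)x, x]$ contains a prime for all sufficiently large $x$.
\item[$(v)$] Given $i\ge 2$, $B$ and $\ep>0$, we have $[n(n-1)\cdots (n-i+1)]_B\ll n^{1+\ep}$ for $n\ge i$.
\item[$(vi)$] Let $C$ be a smooth projective geometrically irreducible curve over $\Q$. If a non-constant function in $\Q(C)$ takes $B$-integral values at infinitely many points of $C(\Q)$, then $C$ has genus $0$ and the function has at most two distinct poles in $C(\overline{\Q})$.
\end{enumerate}
\end{lemma}

Statement $(i)$ is Kummer's theorem on carries \cite{kummer} and $(ii)$ is elementary. For $(iii)$ see Rosser and Schoenfeld \cite{rosc}, while $(iv)$ follows from the prime number theorem. Statement $(v)$ is a consequence of the $p$-adic Roth theorem going back to Mahler; see \cite[Theorem 2.1]{beg}. Statement $(vi)$ is the theorem of Siegel and Mahler; see \cite[Sections D.8 and D.9]{hisi}.

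A prime which divides $\binom ni$ but not $\binom nj$ imposes a congruence on $j$.

\begin{lemma}\label{cong}
Let $p>i$ and $p\nmid G$. Suppose that $p^a|(n-r)$ with $a\ge 1$ and $0\le r<i$. Then $p^a|(j-s)$ for some $s$ with $0\le s\le r$.
\end{lemma}

\begin{proof}
Since $p\nmid i!$, the prime $p$ divides $\binom ni$. Therefore it does not divide $\binom nj$. By Lemma \ref{known} $(i)$, we get $j\bmod p^a\le n\bmod p^a=r$.
\end{proof}

\section{Proof of Theorem \ref{three}: reduction to curves}

In Sections 3 and 5 we fix $B\ge 3$, and implied constants may depend on $B$. A pair $(n,j)$ satisfying \eqref{exc} will be called \emph{exceptional}. We put
\begin{align*}
g_{rs}=\gcd(n-r, j-s) \ \ {\rm for} \ 0\le s\le r\le 2.
\end{align*}
By Lemma \ref{cong} with $i=3$, every exceptional pair satisfies
\begin{align}\label{div}
\rg{n-r}_B \ \Big| \ \prod_{s=0}^r \rg{g_{rs}}_B \ \ {\rm for} \ r=0,1,2.
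\end{align}

\begin{lemma}\label{curves}
Assume Conjecture \ref{Vojta}. Then the exceptional pairs are not Zariski dense in the plane.
\end{lemma}

\begin{proof}
Take coordinates $(X:Y:Z)$ on $\PP^2$. Let $L_r$ be the line $X=rZ$ for $r=0,1,2$, and let $L_\infty$ be the line $Z=0$. These four lines pass through $(0:1:0)$. Let $\mathcal X$ be the blow-up of $\PP^2$ at this point and at the six points $(r:s:1)$ with $0\le s\le r\le 2$. Denote the exceptional curves by $E$ and $E_{rs}$, respectively. We use the same letter for a line and for its pull-back to $\mathcal X$. The strict transforms of the four lines are smooth and pairwise disjoint. Their sum $\mathcal D$ therefore has normal crossings, and we have
\begin{align*}
\mathcal D&=L_\infty+L_0+L_1+L_2-4E-\sum_{r,s}E_{rs},\\
K&=-3L_\infty+E+\sum_{r,s}E_{rs}.
\end{align*}

Let $4\le j\le n/2$ and let $\xi\in \mathcal X(\Q)$ be the point above $(n:j:1)$. The local height at $v$ of a line $\ell=0$ is
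\begin{align*}
\log \max(|n|_v, |j|_v, 1)-\log |\ell(n,j,1)|_v.
\end{align*}
As the local height of an exceptional curve we may take the minimum of the local heights of two distinct lines through its centre; see \cite{silv}. We use $L_0$ and $L_\infty$ for $E$, and we use $L_r$ and $Y=sZ$ for $E_{rs}$. This gives the following values at $\xi$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|} \hline
 & $L_\infty$ & $L_r$ & $E$ & $E_{rs}$ \\ \hline
$v=\infty$ & $\log n$ & $O(1)$ & $0$ & $O(1)$ \\ \hline
$v=p$ & $0$ & $\ord_p(n-r)\log p$ & $0$ & $\ord_p(g_{rs})\log p$ \\ \hline
\end{tabular}
\end{center}
Let $S$ consist of $\infty$ and the primes $\le B$. Then
\begin{align*}
\sum_{v\in S}\la_{\mathcal D,v}(\xi)&=\log n+\sum_{r}\log [n-r]_B-\sum_{r,s}\log [g_{rs}]_B+O(1),\\
h_K(\xi)&=-3\log n+\sum_{r,s}\log g_{rs}+O(1).
\end{align*}
Fix an ample divisor $A$. It is linearly equivalent to a combination of $L_\infty$, $E$ and the $E_{rs}$. Since $g_{rs}\le n$, we get $h_A(\xi)\ll \log n$. We choose $\ep$ such that $\ep h_A(\xi)\le \frac12\log n$. Then \eqref{vojineq} gives
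\begin{align}\label{5/2}
\prod_{r}[n-r]_B\prod_{r,s}\rg{g_{rs}}_B\ll n^{\frac52} \ \ {\rm for} \ \xi\notin \mathcal Z.
\end{align}
For an exceptional pair, the left hand side of \eqref{5/2} is at least $n(n-1)(n-2)$ by \eqref{div}. Hence all but finitely many exceptional pairs lie in the image of $\mathcal Z$, which is a proper closed subset of $\PP^2$.
\end{proof}

\section{A divisibility problem for polynomials}

The result of this section is unconditional. Zeros and poles are counted with multiplicity.

\begin{lemma}\label{poly}
Let $N, J\in \R[t]$ with $N$ non-constant. Suppose that $x=J/N$ is non-constant, that its only pole on $\PP^1(\mathbb C)$ is $t=0$, and that $0\le x(\infty)\le \frac12$. If
\begin{align}\label{polydiv}
(N-1)\,|\,J(J-1) \ \ {\rm and} \ \ (N-2)\,|\,J(J-1)(J-2),
\end{align}
then $J=1$.
\end{lemma}

\begin{proof}
Let $d=\deg N$. The hypotheses on $x$ show that $\deg J\le d$, that $N(0)=0$, and that $J$ vanishes at every non-zero root of $N$. We put
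\begin{align*}
y=2x-1, \quad b=y(\infty), \quad \rho=1-b^2, \quad c=2J(0), \quad \theta=\frac{\ord_{t=0}N}{d}.
\end{align*}
Thus $-1\le b\le 0$, $0\le \rho\le 1$ and $c$ is real.

We first describe $y$ at the roots of $N-1$ and $N-2$. We have
\begin{align*}
N^2(y^2-1)&=4J(J-N)\equiv 4J(J-1) \pmod{N-1},\\
N^3(y^3-y)&=4J(J-N)(2J-N)\equiv 8J(J-1)(J-2) \pmod{N-2}.
\end{align*}
By \eqref{polydiv}, the function $y^2-1$ vanishes at each root of $N-1$ to at least the multiplicity of that root. The same is true of $y^3-y$ at each root of $N-2$. In particular
\begin{align}\label{values}
y\in\{-1,1\} \ {\rm where} \ N=1, \qquad y\in\{-1,0,1\} \ {\rm where} \ N=2.
\end{align}
Since $Y^2-1$ and $Y^3-Y$ have simple roots, we also obtain
\begin{align}\label{order}
\ord_{t=t_0}(y-y(t_0))\ge \ord_{t=t_0}(N-N(t_0)) \ \ {\rm if} \ N(t_0)\in\{1,2\}.
\end{align}
The non-constant function $y^3-y$ thus has at least $2d$ zeros. Its only pole is $t=0$, of order at most $3\theta d$. Therefore
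\begin{align}\label{theta}
\theta\ge \frac23.
\end{align}

For a monic polynomial $\psi\in \R[Y]$ of degree $k\ge 1$, we define
\begin{align*}
T_\psi(\nu)=\frac1d\sum_{N(t)=1/\nu}\psi(y(t)),
\end{align*}
where the sum runs over the $d$ complex roots of $N(t)-1/\nu$. This is a rational function of $\nu$, since it is symmetric in the roots. It has no pole at a finite $\nu\ne 0$, because $t=0$ is then not a root. As $\nu\to 0$, all the roots tend to $\infty$ and $T_\psi(\nu)\to \psi(b)$. Hence $T_\psi$ is a polynomial. As $\nu\to\infty$, the roots tend to those of $N$. The quantity $y(t)/\nu=2J(t)-N(t)$ tends to $c$ for the $\theta d$ roots which tend to $0$, and it tends to $0$ for the others. Therefore
\begin{align}\label{trace}
\deg T_\psi\le k, \quad T_\psi(0)=\psi(b), \quad {\rm the \ coefficient \ of} \ \nu^k \ {\rm in} \ T_\psi \ {\rm is} \ \theta c^k.
\end{align}
Now let $\nu_0\in\{1,\frac12\}$ and let a root $t$ tend to $t_0$ as $\nu\to \nu_0$. By \eqref{order}, we have $y(t)-y(t_0)=O(|\nu-\nu_0|)$. If $\psi'(y(t_0))=0$, it follows that $\psi(y(t))-\psi(y(t_0))=O(|\nu-\nu_0|^2)$. Summing over the roots and using \eqref{values}, we get
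\begin{align}\label{deriv}
\begin{split}
T_\psi'(1)=0 \ \ &{\rm if} \ \psi'(1)=\psi'(-1)=0,\\
T_\psi'(\tfrac12)=0 \ \ &{\rm if} \ \psi'(1)=\psi'(-1)=\psi'(0)=0.
\end{split}
\end{align}

Let $T_1, T_2, T_3, T_4$ be the polynomials $T_\psi$ for
\begin{align*}
\psi=Y, \quad Y^2, \quad Y^3-3Y, \quad (Y^2-1)^2,
\end{align*}
respectively. Let $\ka\in[0,1]$ be the proportion of the roots of $N-2$ at which $y=0$.

\smallskip
\noindent
{\bf Degree 1:} From \eqref{trace}, we have
\begin{align}\label{T1}
T_1(\nu)=b+\theta c\nu.
\end{align}

\noindent
{\bf Degree 2:} We have $T_2(0)=b^2$, and \eqref{values} gives $T_2(1)=1$ and $T_2(\frac12)=1-\ka$. Since $T_2(0)+T_2(1)-2T_2(\frac12)=\frac12\theta c^2$ by \eqref{trace}, we obtain
\begin{align}\label{T2}
4\ka=2\rho+\theta c^2.
\end{align}
Together with $\ka\le 1$, $\rho\ge 0$ and \eqref{theta}, this implies
\begin{align}\label{c6}
c^2\le 6.
\end{align}

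\noindent
{\bf Degree 3:} By \eqref{values}, we have $T_3=-2T_1$ at $\nu=1$ and at $\nu=\frac12$. Therefore
\begin{align*}
T_3(\tfrac12)-T_3(1)=\theta c, \qquad T_3(0)-T_3(1)=b^3-b+2\theta c=2\theta c-b\rho.
\end{align*}
Further $T_3'(1)=0$ by \eqref{deriv}. Hence
\begin{align*}
T_3(\nu)-T_3(1)=(\nu-1)^2(\theta c^3\nu+2\theta c-b\rho).
\end{align*}
Putting $\nu=\frac12$, we get $4\theta c=\frac12\theta c^3+2\theta c-b\rho$, that is,
\begin{align}\label{T3}
\theta c(c^2-4)=2b\rho.
\end{align}

\noindent
{\bf Degree 4:} By \eqref{values} and \eqref{deriv}, we have
\begin{align*}
T_4(1)=T_4'(1)=0, \qquad T_4(\tfrac12)=\ka, \qquad T_4'(\tfrac12)=0.
\end{align*}
Thus $T_4(\nu)=(\nu-1)^2R(\nu)$, where $\deg R\le 2$ and the coefficient of $\nu^2$ in $R$ is $\theta c^4$. The conditions at $\frac12$ give $R(\frac12)=4\ka$ and $R'(\frac12)=16\ka$. Expanding $R$ about $\frac12$, we find
\begin{align*}
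\rho^2=T_4(0)=R(0)=4\ka-8\ka+\tfrac14\theta c^4.
\end{align*}
Substituting \eqref{T2}, we obtain
\begin{align}\label{T4}
\theta c^2(c^2-4)=4\rho(\rho+2).
\end{align}

\smallskip
Comparing \eqref{T3} and \eqref{T4}, we get $bc\rho=2\rho(\rho+2)$. If $\rho>0$, then $|c|\ge |bc|>4$, which contradicts \eqref{c6}. Hence $\rho=0$ and $b=-1$, and \eqref{T3} gives $c\in\{-2,0,2\}$. By \eqref{values} and \eqref{T1}, the proportion of the roots of $N-1$ at which $y=1$ is
\begin{align}\label{prop}
\tfrac12(1+T_1(1))=\tfrac12\theta c.
\end{align}
In particular $c\ne -2$. Since $J=\frac12(y+1)N$, we observe that \eqref{order} remains valid with $J$ in place of $y$.

Suppose that $c=0$. Then $T_1(1)=T_1(\frac12)=-1$, so that $y=-1$ at every root of $(N-1)(N-2)$. Thus $J$ has at least $2d$ zeros. As $\deg J\le d$, we get $J=0$, which is impossible since $x$ is non-constant.

Therefore $c=2$. By \eqref{prop}, we have $y=1$ at $\theta d$ roots of $N-1$. By \eqref{T2}, we have $\ka=\theta$, so that $y=0$ at $\theta d$ roots of $N-2$. At all these points $J=1$. Hence $J-1$ has at least $2\theta d>d$ zeros by \eqref{theta}, and we conclude that $J=1$.
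\end{proof}

\section{Proof of Theorem \ref{three}: the curves}

\begin{lemma}\label{line}
An irreducible plane curve containing infinitely many exceptional pairs is the line $n=2j$.
\end{lemma}

\begin{proof}
The curve is the Zariski closure of a set of rational points, so it is defined over $\Q$. Let $C$ be its smooth projective model and let $N, J\in \Q(C)$ be the two coordinate functions. The exceptional pairs at smooth points give an infinite set $\Omega\subset C(\Q)$. Each value of $n$ occurs in only finitely many exceptional pairs. Therefore $N$ is non-constant and unbounded on $\Omega$. We put
\begin{align*}
x=\frac JN, \qquad \phi_1=\frac{J(J-1)}{N-1}, \qquad \phi_2=\frac{J(J-1)(J-2)}{N-2}.
\end{align*}
On $\Omega$, the functions $N$ and $J$ take integer values, and $x, \phi_1, \phi_2$ take $B$-integral values by \eqref{div}.

Let $\Sigma\subset C(\overline{\Q})$ be the set of points at which at least one of these five functions has a pole. It is finite, non-empty and Galois stable. For each point of $\Sigma$, the coefficient vectors of the linear combinations which are regular at that point form a proper subspace of $\Q^5$. Hence some combination with integer coefficients has a pole at every point of $\Sigma$. Applying Lemma \ref{known} $(vi)$ to it, and recalling that $C(\Q)$ is non-empty, we obtain
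\begin{align}\label{sigma}
C\cong \PP^1_{\Q} \ \ {\rm and} \ \ |\Sigma|\le 2.
\end{align}
As $C(\R)$ is compact, some sequence in $\Omega$ converges to a real pole $Q_1$ of $N$. We have $0<x\le \frac12$ on $\Omega$. Therefore $x$ is regular at $Q_1$ and $0\le x(Q_1)\le \frac12$.

\smallskip
\noindent
{\bf Case I:} Suppose that $x$ is non-constant. Then it has a pole $Q_2\ne Q_1$, and $\Sigma=\{Q_1,Q_2\}$ by \eqref{sigma}. The point $Q_2$ is rational, being the only pole of $x$. Hence so is $Q_1$. We choose a coordinate $t$ on $C$ over $\Q$ with $t(Q_1)=\infty$ and $t(Q_2)=0$. Then all five functions belong to $\Q[t,t^{-1}]$.

Since $N$ has a pole at $t=\infty$ and takes integer values on $\Omega$, the rational root theorem bounds the denominators of the values of $t$ on $\Omega$. If $N$ or $J$ had a pole at $t=0$, it would bound their numerators as well, and $\Omega$ would be finite. Therefore $N, J\in \Q[t]$. As $x$ has a pole at $t=0$, we have $N(0)=0$. It follows that $\phi_1$ and $\phi_2$ are regular at $t=0$. They are thus polynomials, which is \eqref{polydiv}. Now Lemma \ref{poly} gives $J=1$. This is a contradiction, since $J\ge 4$ on $\Omega$.

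\smallskip
\noindent
{\bf Case II:} Suppose that $x$ is constant. Then $J=xN$ with $0<x\le \frac12$. At a zero of $N-1$ we have $0<J<1$, so that $\phi_1$ has a pole there. If $x<\frac12$, then also $0<J<1$ at a zero of $N-2$, and $\phi_2$ has a pole there. With $Q_1$, these are three distinct points of $\Sigma$, contradicting \eqref{sigma}. Hence $x=\frac12$.
\end{proof}

It remains to examine the line itself.

\begin{lemma}\label{middle}
Let $n=2j\ge 8$. Then $\frac{n-1}{\gcd(n-1,3)}$ divides $G(n,3,j)$. In particular $P(G(n,3,j))\ge 3$.
\end{lemma}

\begin{proof}
Let $p^a|(n-1)$ with $a\ge 1$. Then $p$ is odd and
\begin{align*}
j\bmod p^a=\frac{p^a+1}{2}>1=n\bmod p^a.
\end{align*}
Thus $n-1$ divides $\binom nj$ by Lemma \ref{known} $(i)$. Further $n-1$ is odd and divides $6\binom n3$. This gives the first assertion. The second follows since $\frac{n-1}{\gcd(n-1,3)}$ is odd and exceeds $1$.
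\end{proof}

We can now complete the proof of Theorem \ref{three}. By Lemma \ref{curves}, the Zariski closure of the set of exceptional pairs is a finite union of points and irreducible curves. By Lemma \ref{line}, all but finitely many exceptional pairs satisfy $n=2j$. For these, Lemma \ref{middle} and $B\ge 3$ give $P(n-1)\le B$. \hfill$\qed$

\section{Proof of Theorem \ref{four}}

Let $i\ge 4$ and $B_1=\max(i,B)$, and suppose that $P(G)\le B_1$. We shall bound $n$ in terms of $B$. We put
\begin{align*}
V=\rg{n(n-1)\cdots (n-i+1)}_{B_1}=\Big\langle \binom ni\Big\rangle_{B_1}
\end{align*}
and $\Delta_i=\{(r,s)\in \Z^2: 0\le s\le r<i\}$.

\begin{lemma}\label{mult}
If $F\in \Z[X,Y]$ vanishes to order at least $m$ at every point of $\Delta_i$, then $V^m|F(n,j)$.
\end{lemma}

\begin{proof}
Let $a=\ord_p V\ge 1$. Since $p>i$, there is an $r$ with $0\le r<i$ and $p^a|(n-r)$. Since $p>B_1$, we have $p\nmid G$. By Lemma \ref{cong}, we get $(n,j)\equiv (r,s) \pmod{p^a}$ for some $(r,s)\in \Delta_i$. The Taylor expansion of $F$ at $(r,s)$ has integer coefficients, so that $p^{am}|F(n,j)$.
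\end{proof}

We apply this to
\begin{align*}
F=\prod_{k=1}^{i-1}\prod_{u=0}^{k-1}(Y-u)(X-Y-u)(X-i+1+u).
\end{align*}
Its order at $(r,s)\in \Delta_i$ is $(i-1-s)+(i-1-r+s)+r=2(i-1)$. Further
\begin{align*}
F(n,j)=\prod_{k=1}^{i-1}k!^3\binom jk\binom{n-j}{k}\binom{n-i+k}{k}>0,
\end{align*}
and $V$ is coprime to each factor $k!$. The convexity of $z\log z$ gives $\prod_{k=1}^{i-1}k^k\ge (\frac i2)^{i(i-1)/2}$. Hence Lemmas \ref{mult} and \ref{known} $(ii)$ yield
\begin{align*}
V^{2(i-1)}\le \prod_{k=1}^{i-1}\left(\frac{en}{k}\right)^{3k}\le \left(\frac{2en}{i}\right)^{\frac{3i(i-1)}{2}},
\end{align*}
that is,
\begin{align}\label{Vupper}
V\le \left(\frac{2en}{i}\right)^{\frac{3i}{4}}.
\end{align}
Let $i_0=\max(B, e^{11})$.

\subsection{$i\ge i_0$}
Here $B_1=i$. By Lemma \ref{known} $(iii)$, we have $\pi(i)\le \frac i8$ and $i^{\pi(i)}\le e^{1.26i}$. By Lemma \ref{known} $(i)$ and $(ii)$, we get
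\begin{align*}
V\ge \left(\frac ni\right)^i n^{-\pi(i)}\ge \left(\frac ni\right)^{\frac{7i}{8}}e^{-1.26i}.
\end{align*}
With \eqref{Vupper}, this gives $(\frac ni)^{1/8}\le (2e)^{3/4}e^{1.26}$ and hence $n<e^{21}i$. If $n$ exceeds an absolute constant, Lemma \ref{known} $(iv)$ now provides a prime $p$ with $n-i<p\le n$. As $p>n-i>n-j\ge j>i$, this prime divides both $\binom ni$ and $\binom nj$. This contradicts $P(G)\le i$.

\subsection{$5\le i<i_0$}
There are finitely many such $i$, so we may fix one. Lemma \ref{known} $(v)$ with $\ep=\frac18$ gives
\begin{align}\label{Vlower}
V\gg n^{i-\frac98}.
\end{align}
Since $i-\frac98>\frac{3i}{4}$ for $i\ge 5$, we see from \eqref{Vupper} that $n$ is bounded.

\subsection{$i=4$}
We put $W_1=Y$, $W_2=X-Y$ and $W_3=3-X$. At a point of $\Delta_4$, the triple $(W_1,W_2,W_3)$ is a permutation of $(3,0,0)$, $(2,1,0)$ or $(1,1,1)$. In each case the polynomial
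\begin{align*}
F=(W_1^2+W_2^2+W_3^2-5)\prod_{k=1}^3 W_k^3(W_k-1)^2
\end{align*}
vanishes to order at least $6$. It has degree $17$. It does not vanish at $(n,j)$, where $W_1, W_2\ge 5$ and $W_3<0$. Hence $V\ll n^{17/6}$ by Lemma \ref{mult}. On the other hand, \eqref{Vlower} is also valid for $i=4$ and gives $V\gg n^{23/8}$. As $\frac{23}{8}>\frac{17}{6}$, we conclude that $n$ is bounded. \hfill$\qed$

\section{Proof of Theorem \ref{main}}

Let $i\le 2$. As in \cite{ersz}, the identity $\binom nj\binom ji=\binom ni\binom{n-i}{j-i}$ shows that $\binom ni/G$ divides $\binom ji$. Since $\binom ji<\binom ni$, we get $G>1$ and $P(G)\ge 2\ge i$.

Now let $n$ be sufficiently large, and take $B=3$ in Theorems \ref{three} and \ref{four}. If $i\ge 4$, then $P(G)>i$ by Theorem \ref{four}. Let $i=3$ and $P(G)\le 3$. By Theorem \ref{three}, we have $n=2j$, and the odd number $n-1$ is a power of $3$. In that case $P(G)=3$ by Lemma \ref{middle}. This proves both assertions. \hfill$\qed$

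\end{document}
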